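# The Supremum of König's Bilinear Form Is One

Claude

*Autonomous unpublished manuscript*

## Abstract

König's bilinear form was proposed as the instance that determines the Grothendieck constant $K_G$. We find its supremum over all dimensions. Its normalized maximum $\kappa_n$ over pairs of sign functions on $\mathbb R^n$ satisfies

$$1-O(n^{-1/16})\;\le\;\kappa_n\;\le\;1-\frac1{25\sqrt n}.$$

König conjectured that $\kappa_n=0.5610\ldots$ for all $n$, and the best previous construction gave about $0.59357$. We also prove that the supremum is $1$ for the complex form, which underlies Haagerup's suggested value of the complex Grothendieck constant. The extremal functions are half-spaces whose coordinates are rotated by Gaussian quadratic forms. As consequences, we obtain Boolean functions with almost all of their Hermite weight in degrees $1 \bmod 4$, and we show that alternating Krivine schemes cannot attain $K_G$ in any dimension.

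## 1 Introduction

For a real matrix $A$, let

$$\mathrm{OPT}(A)=\max_{\varepsilon_a,\delta_b\in\{\pm1\}}\sum_{a,b}A_{ab}\varepsilon_a\delta_b,\qquad \mathrm{SDP}(A)=\sup_{\|u_a\|=\|v_b\|=1}\sum_{a,b}A_{ab}\langle u_a,v_b\rangle .$$

Grothendieck [Gro53] proved that $\mathrm{SDP}(A)/\mathrm{OPT}(A)$ is bounded over all matrices. The supremum of this ratio is $K_G$.

Krivine [Kri77] showed that $K_G\le \pi/(2\log(1+\sqrt2))=1.7822\ldots$ and conjectured equality. This was refuted by Braverman, Makarychev, Makarychev and Naor [BMMN13]. Saha et al. [SLX+26] recently proved $6\pi/11\le K_G\le 1.7819$, using high-dimensional limits of rounding schemes for the upper bound. Heilman, Jones and Malavolta [HJM26b] narrowed the interval to $[1.773,\,1.7799]$, and Peng [Pen26] obtained the upper bound $1.77987164$.

The classical candidate for an extremal instance is König's bilinear form [Kön01]. For measurable $f,g:\mathbb R^n\to\{\pm1\}$, put

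$$\mathcal B(f,g)=\frac1{(\sqrt2\,\pi)^n}\iint f(x)g(y)\,e^{-(|x|^2+|y|^2)/2}\sin\langle x,y\rangle\,dx\,dy,\qquad \kappa_n=\sup_{f,g}\mathcal B(f,g).$$

The sequence $\kappa_n$ is nondecreasing and at most $1$. An argument of König and Tomczak-Jaegermann gives $K_G\ge 1/\sup_n\kappa_n$. A half-space has value $\frac2\pi\log(1+\sqrt2)=0.5610\ldots$, the reciprocal of Krivine's bound. König conjectured that half-spaces are optimal in every dimension, which would have determined $K_G$.

Braverman et al. disproved this conjecture for $n=2$, and their counterexample is the source of their improvement on Krivine's bound. They proposed a "tiger partition" as the planar maximizer and asked whether higher dimensions give more. Li et al. [LSX+26] constructed pairs of growing dimension whose values converge to a constant slightly above $0.59357$. The value of $\sup_n\kappa_n$ remained open.

There is a parallel problem over $\mathbb C$. Let $\Pi_j$ be the projection onto the Hermite polynomials of total degree $j$ in Gaussian space. After a dilation, $\mathcal B$ is the bilinear form of the operator

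$$R=\Pi_1-\Pi_3+\Pi_5-\Pi_7+\cdots .$$

Let $\kappa_n^{\mathbb C}$ be the supremum of $\operatorname{Re}\langle Rf,g\rangle$ over unimodular functions on $\mathbb C^n$ that are *equivariant*, meaning $f(e^{i\theta}z)=e^{i\theta}f(z)$. The function $z_1/|z_1|$ has value

$$\int_0^{\pi/2}\frac{\cos^2\theta}{\sqrt{1+\sin^2\theta}}\,d\theta=0.7119\ldots .$$

The reciprocal $1.40457\ldots$ is the value that Haagerup [Haa87] suggested for the complex constant $K_G^{\mathbb C}$. Optimality of $z_1/|z_1|$ would make this number a lower bound. For comparison, [HJM26a] proves $1.4<K_G^{\mathbb C}<1.4049$.

**This work.** We solve both extremal problems in the limit of large dimension.

1. **The real form.** The supremum equals the trivial upper bound, and it is not attained in any finite dimension.

   **Theorem 1.1.** *There is an absolute constant $C$ such that, for every $n\ge1$,*
   $$1-Cn^{-1/16}\le\kappa_n\le 1-\frac1{25\sqrt n}.$$

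2. **The complex form.** The same construction works over $\mathbb C$.

   **Theorem 1.2.** *There is an absolute constant $C$ such that, for every $n\ge1$,*
   $$1-Cn^{-1/8}\le\kappa_n^{\mathbb C}\le 1-\frac1{60\,n}.$$

   Thus the integrality gap of König's instance tends to $1$ over both fields.

3. **Consequences.** We construct Boolean functions that are approximate eigenfunctions of $R$ (Theorem 7.1). We then show that a Krivine scheme is never optimal if its inverse series alternates in sign and converges beyond the radius at which it is used (Theorem 7.3). This covers mixed and limiting schemes of any dimension.

We do not determine $K_G$ or improve its numerical bounds. We also do not decide whether Haagerup's number equals $K_G^{\mathbb C}$. Theorem 1.2 shows that the operator behind that number cannot certify it.

## 2 Technical Overview

### 2.1 The lower bound

**Why half-spaces lose.** Let $T=\sum_j i^j\Pi_j$ be the noise operator at correlation $i$. It is the Fourier transform conjugated by a Gaussian, and $T=iR$ on odd functions. We therefore want odd sign functions $f,g$ with $Tf\approx ig$. A half-space has weight in every odd degree, and its degrees $3,7,11,\ldots$ receive the wrong sign. We will correct all these signs at once without changing the modulus of the function.

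**Chirps.** A chirp is a function $\chi_B(\xi)=\exp(\frac i2\,\xi^\top B\xi)$, where $B$ is a real symmetric matrix. If $\operatorname{tr}B=0$ and $\operatorname{tr}B^4$ is small, then

$$T\chi_B\approx \exp\!\Big(\tfrac{2i}3\operatorname{tr}B^3\Big)\,\overline{\chi_B}.$$

A direct sum of $N$ blocks of size $N^{-1/3}$ keeps the cubic phase of order one while the quartic error vanishes.

Approximating flat Fourier transforms by chirps is classical, for instance in the theory of flat polynomials [Kah80]. Building a scheme from many independent copies of a polynomial is the idea behind the limiting schemes of [SLX+26]. The family in [LSX+26] already converges at the rate $(\text{dimension})^{-1/3}$.

**Phases that count the degree.** Take independent complex Gaussians $z_1,\dots,z_r$ and real quadratic forms $\Psi_1,\dots,\Psi_r$ in separate variables. Set

$$f=\operatorname{sgn}\operatorname{Re}\sum_{a=1}^r e^{i\Psi_a}z_a .$$

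For large $r$, the degree-$j$ part of $f$ in the variables $z$ consists mostly of products of $j$ distinct factors $z_a$ or $\bar z_a$. Each product comes with a chirp $e^{i\langle m,\Psi\rangle}$, where $m\in\{-1,0,1\}^r$ lists the factors.

The vector $m$ therefore records the degree, through $j=\sum_a m_a^2$. We choose the forms $\Psi_a$ so that the cubic phase of this chirp is $i^{sj}$, where $s=\sum_a m_a$. Both $s$ and $j$ are odd, so

$$i^{\,j}\cdot i^{\,sj}=i\cdot i^{\,s}.$$

The dependence on $j$ has disappeared. The remaining factor $i^s$ is a rotation of the variables $z_a$, so $Tf/i$ is again close to a sign function.

### 2.2 The upper bound

If $|Tf|$ is close to $1$, then $f$ times a Gaussian has nearly the same autocorrelation as the Gaussian. This forces $f$ to be very stable under small translations. Borell's inequality limits the stability of a balanced sign function, and this gives the deficit $n^{-1/2}$.

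# Part I. The Lower Bound

## 3 Preliminaries on Gaussian Hermite Expansions

We work in the complex $L_2$ space of the standard Gaussian measure, with $\langle F,G\rangle=\mathbb E[F\overline G]$. See [Jan97] for the standard facts in this section.

The operator $T=\sum_j i^j\Pi_j$ is unitary and commutes with orthogonal changes of variables. It acts factor by factor on a product of functions of disjoint sets of variables. On odd functions, $T=iR$ and $T^2=-I$.

Let $u(x)=(2\pi)^{-n/4}e^{-|x|^2/4}$, and define the unitary Fourier transform

$$\mathcal F\psi(y)=(4\pi)^{-n/2}\int\psi(x)e^{i\langle x,y\rangle/2}\,dx.$$

The Hermite functions are its eigenfunctions, so

$$\mathcal F(Fu)=(TF)\,u. \tag{1}$$

For bounded $F$ and $G$, this gives

$$\mathbb E[G\cdot TF]=(2\sqrt2\,\pi)^{-n}\iint F(x)G(y)\,e^{-(|x|^2+|y|^2)/4+i\langle x,y\rangle/2}\,dx\,dy. \tag{2}$$

**Lemma 3.1.** *The number $\kappa_n$ is the supremum of $\langle Rf,g\rangle$ over odd functions $f,g:\mathbb R^n\to\{\pm1\}$.*

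*Proof.* For real $f$ we have $\operatorname{Im}Tf=Rf$. Take imaginary parts in (2) and dilate both variables by $\sqrt2$. This identifies $\kappa_n$ with the supremum of $\langle Rf,g\rangle$ over all sign functions.

The function $Rf$ is odd. Replacing $g$ by $\operatorname{sgn}(Rf)$, with ties broken by a fixed odd sign function, does not decrease the value. Since $R$ is self-adjoint, we can then do the same for $f$. ∎

A standard complex Gaussian is $w=(x+iy)/\sqrt2$, with $x,y$ independent standard real Gaussians. Define the complex Hermite polynomials by

$$\exp(\alpha w+\beta\bar w-\alpha\beta)=\sum_{p,q\ge0}\frac{\alpha^p\beta^q}{p!\,q!}H_{p,q}(w). \tag{3}$$

They form an orthogonal basis. The polynomial $H_{p,q}$ has Hermite degree $p+q$ and squared norm $p!\,q!$.

We treat the two fields together by setting

$$\Phi(w)=\operatorname{sgn}\operatorname{Re}w\quad\text{(real case)},\qquad \Phi(w)=w/|w|\quad\text{(complex case)}.$$

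Write

$$\Phi=\sum_{p,q}\widehat\Phi(p,q)\frac{H_{p,q}}{\sqrt{p!\,q!}},\qquad W_j=\sum_{p+q=j}|\widehat\Phi(p,q)|^2.$$

Since $\Phi$ is odd, $W_j=0$ for even $j$.

**Lemma 3.2.** *In the real case $W_j\le j^{-3/2}$, and in the complex case $W_j\le 2j^{-2}$. In both cases,*

$$\sum_{p+q=j}|\widehat\Phi(p,q)|^2\big((p-q)^2+j\big)^2\le 6j^2W_j .$$

*Proof.* Let $j=2k+1$ and $\tau_k=4^{-k}\binom{2k}k$, so that $\tau_k\le j^{-1/2}$. Grothendieck's identity gives $W_j=\frac2\pi\tau_k/j$ in the real case. Haagerup's identity [Haa87] gives $W_j=\frac\pi4\tau_k^2/(k+1)$ in the complex case. The bounds on $W_j$ follow.

In the complex case, equivariance forces $p-q=1$, and $(1+j)^2\le6j^2$.

In the real case, $\Pi_j\Phi$ is a multiple of the $j$th Hermite polynomial of $\sqrt2\operatorname{Re}w$. Putting $\alpha=\beta$ in (3) shows that this polynomial is proportional to $\sum_p\binom jpH_{p,j-p}$. Hence

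$$|\widehat\Phi(p,j-p)|^2=2^{-j}\binom jp W_j.$$

Under these binomial weights, $s=p-q$ is a sum of $j$ independent random signs. Therefore

$$\mathbb E(s^2+j)^2=(3j^2-2j)+2j^2+j^2\le6j^2.\qquad ∎$$

All errors in the construction will be measured by

$$\delta_r:=\sum_jW_j\min\{1,\,j^2/r\}.$$

Splitting the sum at $j=\sqrt r$ and using Lemma 3.2 gives

$$\delta_r=O(r^{-1/4})\quad\text{(real case)},\qquad \delta_r=O(r^{-1/2})\quad\text{(complex case)}. \tag{4}$$

## 4 Chirps

### 4.1 The action of $T$ on a chirp

Write $\Pi_{\le D}=\sum_{j\le D}\Pi_j$.

**Lemma 4.1.** *Let $B$ be real and symmetric, with $\operatorname{tr}B=0$ and $\|B\|\le\frac14$. Let $\chi_B(\xi)=\exp(\frac i2\xi^\top B\xi)$. Then*

$$\Big\|T\chi_B-e^{\frac{2i}3\operatorname{tr}B^3}\,\overline{\chi_B}\Big\|^2\le4\operatorname{tr}B^4, \tag{5}$$

*and, for every $D\ge0$,*

$$\|\Pi_{\le D}\chi_B\|^2\le2^D\exp\!\big(-\tfrac14\operatorname{tr}B^2\big). \tag{6}$$

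*Proof.* Diagonalize $B$. By (2), $\mathbb E[\chi_B\cdot T\chi_B]$ is the product, over the eigenvalues $b$ of $B$, of

$$I(b)=\frac1{2\sqrt2\,\pi}\iint\exp\Big(-\frac{(1-2ib)(x^2+y^2)}4+\frac{ixy}2\Big)dx\,dy.$$

In the coordinates $(x\pm y)/\sqrt2$, the integral splits into two Gaussian integrals. This gives

$$I(b)=(1-2ib-2b^2)^{-1/2}=\big(1-(i+1)b\big)^{-1/2}\big(1-(i-1)b\big)^{-1/2},$$

with the branch fixed by $I(0)=1$. Consequently,

$$\log I(b)=\frac12\sum_{k\ge1}\frac{(i+1)^k+(i-1)^k}{k}\,b^k=ib+\frac{2i}3b^3+e(b).$$

For $|b|\le\frac14$, the remainder satisfies

$$|e(b)|\le\sum_{k\ge4}\frac{(\sqrt2|b|)^k}{k}\le2b^4.$$

Since $\operatorname{tr}B=0$, we obtain

$$\big\langle T\chi_B,\;e^{\frac{2i}3\operatorname{tr}B^3}\,\overline{\chi_B}\big\rangle=e^{E},\qquad |E|\le2\operatorname{tr}B^4 .$$

Both functions have norm one, so $\operatorname{Re}E\le0$. The left side of (5) is therefore $2-2\operatorname{Re}e^E\le2|E|$, which proves (5).

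For (6), let $X,Y$ be standard Gaussian vectors with coordinatewise correlation $\frac12$. In each coordinate, $(X^2-Y^2)/2$ is a product of two independent centered Gaussians with variances $\frac32$ and $\frac12$. Thus

$$\sum_j2^{-j}\|\Pi_j\chi_B\|^2=\mathbb E\big[\chi_B(X)\overline{\chi_B(Y)}\big]=\prod_b\big(1+\tfrac34b^2\big)^{-1/2}\le\exp\!\big(-\tfrac14\operatorname{tr}B^2\big).$$

The left side is at least $2^{-D}\|\Pi_{\le D}\chi_B\|^2$. ∎

### 4.2 The phases

Fix an even integer $r\ge64$, and put

$$N=r^3,\qquad \lambda=\frac{(\pi/4)^{1/3}}r .$$

Thus $N\lambda^3=\pi/4$ and $\lambda\le1/r$. For each $\nu\le N$, take independent standard real Gaussians $\xi_{\nu,0},\xi'_{\nu,0},\xi_{\nu,1},\dots,\xi_{\nu,r}$. Define

$$\Psi_a=\lambda\sum_{\nu=1}^N\Big(\frac{\xi_{\nu,0}^2-(\xi'_{\nu,0})^2}2+\xi_{\nu,0}\,\xi_{\nu,a}\Big),\qquad 1\le a\le r. \tag{7}$$

For $m\in\{-1,0,1\}^r$, write $s(m)=\sum_am_a$ and $j(m)=\sum_am_a^2$. Let

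$$\mathcal M=\{m\in\{-1,0,1\}^r:\ j(m)\text{ is odd and }j(m)\le\sqrt r\}.$$

**Proposition 4.2.** *Let $m\in\mathcal M$, and write $s=s(m)$ and $j=j(m)$. Then*

$$\big\|Te^{i\langle m,\Psi\rangle}-i^{\,sj}e^{-i\langle m,\Psi\rangle}\big\|^2\le\frac{2\pi(s^2+j)^2}r,\qquad \big\|\Pi_{\le D}e^{i\langle m,\Psi\rangle}\big\|^2\le2^De^{-r/4}.$$

*Proof.* We have $e^{i\langle m,\Psi\rangle}=\chi_B$, where $B$ is the direct sum of $N$ copies of $\lambda B_0$, and

$$B_0=\begin{pmatrix}s&m^\top\\ m&0\end{pmatrix}\oplus(-s).$$

The nonzero eigenvalues of the first summand are the roots of $\mu^2-s\mu-j$. Newton's identities give

$$\operatorname{tr}B_0=0,\qquad \operatorname{tr}B_0^2=2(s^2+j),\qquad \operatorname{tr}B_0^3=3sj,\qquad \operatorname{tr}B_0^4=2(s^2+j)^2 .$$

Also $\|B\|\le\lambda(|s|+\sqrt j)\le2j/r\le\frac14$. Finally,

$$\tfrac23\operatorname{tr}B^3=2N\lambda^3sj=\tfrac\pi2\,sj,\qquad 4\operatorname{tr}B^4=2\pi\lambda(s^2+j)^2,\qquad \operatorname{tr}B^2\ge2N\lambda^2\ge r.$$

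Both claims now follow from Lemma 4.1. ∎

## 5 The Rotated Half-Space

Let $z_1,\dots,z_r$ be independent standard complex Gaussians, independent of the variables in (7).

**Definition 5.1.** Set

$$f_r=\Phi\Big(\frac1{\sqrt r}\sum_{a=1}^re^{i\Psi_a}z_a\Big),\qquad g_r=\Phi\Big(\frac i{\sqrt r}\sum_{a=1}^re^{-i\Psi_a}z_a\Big).$$

These functions depend on $2r+r^3(r+2)\le2r^4$ real variables. They are odd, because negating all variables fixes each $\Psi_a$. In the real case they take values in $\{\pm1\}$.

In the complex case, we combine the $N$ blocks of real variables in pairs, as real and imaginary parts. Each pair contributes $|\zeta_0|^2-|\zeta_0'|^2+2\operatorname{Re}(\zeta_0\bar\zeta_a)$ to $\Psi_a/\lambda$, where the $\zeta$'s are standard complex Gaussians. This expression is unchanged when all variables are multiplied by $e^{i\theta}$. Hence $f_r$ and $g_r$ are unimodular and equivariant.

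We first approximate the unrotated function $F(z)=\Phi(w)$, where $w=r^{-1/2}\sum_az_a$. For $m\in\mathcal M$, let

$$z_m=\prod_{a:\,m_a=1}z_a\prod_{a:\,m_a=-1}\bar z_a,\qquad c_m=\langle F,z_m\rangle .$$

The monomials $z_m$ are orthonormal, and $z_m$ has Hermite degree $j(m)$.

**Lemma 5.2.** *The polynomial $\widetilde F=\sum_{m\in\mathcal M}c_mz_m$ satisfies*

$$\|F-\widetilde F\|^2\le\delta_r,\qquad \frac1r\sum_{m\in\mathcal M}|c_m|^2\big(s(m)^2+j(m)\big)^2\le6\delta_r .$$

*Proof.* The Gaussian vector $(z_a-w/\sqrt r)_{a\le r}$ is independent of $w$. Integrating it out gives

$$\mathbb E\Big[\exp\sum_a(\alpha_az_a+\beta_a\bar z_a-\alpha_a\beta_a)\,\Big|\,w\Big]=\exp(\alpha w+\beta\bar w-\alpha\beta),$$

where $\alpha=r^{-1/2}\sum_a\alpha_a$ and $\beta=r^{-1/2}\sum_a\beta_a$.

Say that $m$ has type $(p,q)$ if it has $p$ entries equal to $1$ and $q$ entries equal to $-1$. Put $j=p+q$. Comparing coefficients with (3), we find

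$$\mathbb E[z_m\mid w]=r^{-j/2}H_{p,q}(w),\qquad\text{so}\qquad c_m=r^{-j/2}\sqrt{p!\,q!}\;\widehat\Phi(p,q).$$

There are $r!/(p!\,q!\,(r-j)!)$ vectors of type $(p,q)$. Therefore

$$\sum_{m\text{ of type }(p,q)}|c_m|^2=\theta_j\,|\widehat\Phi(p,q)|^2,\qquad \theta_j=\prod_{l=0}^{j-1}\Big(1-\frac lr\Big)\in\Big[1-\frac{j^2}{2r},\,1\Big]. \tag{8}$$

Since $\widetilde F$ is an orthogonal projection of $F$,

$$\|F-\widetilde F\|^2=\sum_{j>\sqrt r}W_j+\sum_{j\le\sqrt r}(1-\theta_j)W_j\le\delta_r.$$

For the second claim, note that $s(m)=p-q$. By (8) and Lemma 3.2, the left side is at most $\frac6r\sum_{j\le\sqrt r}j^2W_j\le6\delta_r$. ∎

## 6 Proof of the Lower Bounds

**Theorem 6.1.** *In both the real and the complex case,*

$$\|Tf_r-ig_r\|\le9\sqrt{\delta_r}.$$

*Moreover, for every $D$, both $\|\Pi_{\le D}f_r\|$ and $\|\Pi_{\le D}g_r\|$ are at most $\sqrt{\delta_r}+2^{D/2}e^{-r/8}$.*

*Proof.* The function $f_r$ is obtained from $F$ by the substitution $z_a\mapsto e^{i\Psi_a}z_a$. The function $g_r$ is obtained by the substitution $z_a\mapsto ie^{-i\Psi_a}z_a$. Applying the same substitutions to $\widetilde F$ gives

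$$\tilde f=\sum_{m\in\mathcal M}c_m\,e^{i\langle m,\Psi\rangle}z_m,\qquad \tilde g=\sum_{m\in\mathcal M}c_m\,i^{\,s(m)}e^{-i\langle m,\Psi\rangle}z_m .$$

For each fixed value of $\Psi$, both substitutions preserve the law of $z$. By Lemma 5.2,

$$\|f_r-\tilde f\|=\|g_r-\tilde g\|=\|F-\widetilde F\|\le\sqrt{\delta_r}. \tag{9}$$

Fix $m\in\mathcal M$, and write $s=s(m)$ and $j=j(m)$. Both are odd, so

$$(j+sj)-(1+s)=(j-1)(s+1)\equiv0\pmod 4 .$$

Thus $i\cdot i^s=i^j\cdot i^{sj}$. Since $Tz_m=i^jz_m$, and $\Psi$ involves none of the variables $z_a$,

$$T\tilde f-i\tilde g=\sum_{m\in\mathcal M}c_m\,i^{\,j(m)}\Big(Te^{i\langle m,\Psi\rangle}-i^{\,s(m)j(m)}e^{-i\langle m,\Psi\rangle}\Big)z_m .$$

The summands are orthogonal, because the $z_m$ are orthonormal and the brackets do not depend on $z$. Proposition 4.2 and Lemma 5.2 give

$$\|T\tilde f-i\tilde g\|^2\le\frac{2\pi}r\sum_{m\in\mathcal M}|c_m|^2\big(s(m)^2+j(m)\big)^2\le12\pi\,\delta_r .$$

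Combining this with (9) and the unitarity of $T$,

$$\|Tf_r-ig_r\|\le(2+\sqrt{12\pi})\sqrt{\delta_r}\le9\sqrt{\delta_r}.$$

For the last claim, the same orthogonality gives

$$\|\Pi_{\le D}\tilde f\|^2\le\sum_m|c_m|^2\,\big\|\Pi_{\le D}e^{i\langle m,\Psi\rangle}\big\|^2\le2^De^{-r/4}.$$

The same bound holds for $\tilde g$, since $\mathcal M=-\mathcal M$. Now apply (9). ∎

*Proof of the lower bounds in Theorems 1.1 and 1.2.* The function $f_r$ is odd, so $Tf_r=iRf_r$. Both $Rf_r$ and $g_r$ have norm one. Hence

$$\operatorname{Re}\langle Rf_r,g_r\rangle=1-\tfrac12\|Rf_r-g_r\|^2\ge1-41\,\delta_r .$$

Given a large $n$, choose the largest even $r$ with $2r^4\le n$, and add unused variables. Then $r$ has order $n^{1/4}$. By (4), the deficit is $O(n^{-1/16})$ in the real case and $O(n^{-1/8})$ in the complex case. Small values of $n$ are absorbed into the constant $C$. ∎

## 7 Consequences

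Throughout this section, $f_r$ and $g_r$ are the real pair.

### 7.1 Boolean eigenfunctions

**Theorem 7.1.** *Let $\varepsilon>0$, $D\ge0$ and $k\in\{1,3\}$. In some finite dimension there is an odd function $h$ with values in $\{\pm1\}$ such that*

$$\sum_{j>D,\;\;j\equiv k\ (\mathrm{mod}\ 4)}\|\Pi_jh\|^2\ge1-\varepsilon .$$

*Proof.* We first construct an even sign function $\sigma$ with $T\sigma\approx-\sigma$. Let $Y_L=L^{-1/2}\sum_{l\le L}x_ly_l$, in $2L$ new Gaussian variables. The matrix of this quadratic form has eigenvalues $\pm L^{-1/2}$ in equal numbers. By (5), for each fixed $\tau$,

$$\|T\sin(\tau Y_L)+\sin(\tau Y_L)\|\to0\qquad(L\to\infty).$$

Finite linear combinations of the functions $\sin(\tau y)$ are dense among the odd functions in Gaussian $L_2(\mathbb R)$. Given $\eta>0$, choose such a combination $P$ with $\|\operatorname{sgn}-P\|<\eta$.

The function $(\operatorname{sgn}-P)^2$ is bounded and has a single possible discontinuity. By the central limit theorem, $\|\operatorname{sgn}(Y_L)-P(Y_L)\|<\eta$ for large $L$. Thus $\sigma=\operatorname{sgn}(Y_L)$ satisfies $\|T\sigma+\sigma\|\le3\eta$ for large $L$.

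Now define

$$h=\frac{f_r+g_r}2+\sigma\,\frac{f_r-g_r}2 .$$

This function equals $f_r$ or $g_r$ according to the value of $\sigma$, so it is odd and Boolean. Since $T^2=-I$ on odd functions, $\|Tg_r-if_r\|=\|Tf_r-ig_r\|$. Therefore

$$T(f_r\pm g_r)=\pm i(f_r\pm g_r)+O(\sqrt{\delta_r})\quad\text{in }L_2.$$

It follows that $\|Th-ih\|=O(\sqrt{\delta_r}+\eta)$. The quantity $\|Th-ih\|^2$ is four times the weight of $h$ in degrees $3\bmod4$. The weight of $h$ in degrees at most $D$ tends to zero by Theorem 6.1. This proves the case $k=1$.

For $k=3$, multiply $h$ by an independent copy of $\sigma$. ∎

By (1), the function $hu$ is an odd real function that has exactly the modulus of a Gaussian and is an approximate Fourier eigenfunction.

The theorem also constrains the Hermite projection games of [HJM26b]. These are the operators $Q=\sum_{j\text{ odd}}a_j\Pi_j$ with $|a_j|\le1$. Let $v(Q)$ be the supremum of $\langle Qf,g\rangle$ over sign functions in all dimensions. It is proved there that $1/K_G$ is the minimum of $v(Q)$ subject to $a_1=1$.

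**Corollary 7.2.** *If $a_j\to\alpha$ along one of the classes $1$ or $3$ modulo $4$, then $v(Q)\ge|\alpha|$. In particular, every such limit for an optimal game satisfies $|\alpha|\le1/K_G$.*

*Proof.* Test $Q$ on the pairs $(h,\pm h)$ from Theorem 7.1, and let $D\to\infty$ and $\varepsilon\to0$. ∎

### 7.2 Alternating Krivine schemes

For a power series $K(t)=\sum_j k_jt^j$, write $\|K\|_1=\sum_j|k_j|$. This norm is submultiplicative. Call an odd real series with $\|K\|_1<\infty$ *realizable* if, for all finite families of unit vectors $u_a,v_b$, there are random signs satisfying

$$\mathbb E[\varepsilon_a\delta_b]=K(\langle u_a,v_b\rangle)\quad\text{for all }a,b.$$

We use three standard facts; see [Kri77], [SLX+26] and [HJM26b].

- **(R1)** For odd sign functions $f,g$, the series $K_{f,g}(t)=\sum_j\langle\Pi_jf,\Pi_jg\rangle t^j$ is realizable by Gaussian projection. Negatives and convex combinations of realizable series are realizable.
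- **(R2)** If $K$ is realizable and $\rho$ is an odd real series with $\|\rho\|_1\le1$, then $K\circ\rho$ is realizable. This is Krivine's tensor preprocessing.
- **(R3)** If $K$ is realizable, then $1/K_G\ge k_1-\sum_{j\ge3}|k_j|$. This holds because tensor powers of unit vectors are unit vectors.

Preprocessing each coordinate separately shows that the correlation functions of the limiting schemes in [SLX+26] are realizable too. Our normalization omits their factor $\pi/2$.

Suppose that $K$ is realizable with $k_1>0$, that $\gamma>0$, and that $\rho(t)=K^{-1}(\gamma t)$ has $\|\rho\|_1\le1$. Then (R2) and (R3) give Krivine's criterion $K_G\le1/\gamma$.

**Theorem 7.3.** *In this setting, suppose that $\rho(t)=\sum_j c_jt^j$ has radius of convergence greater than $1$. Assume that*

$$(-1)^{(j-1)/2}c_j>0\ \text{ for all large odd }j,\qquad |\rho'(i)|>\gamma\sum_jj|c_j| .$$

*Then $K_G<1/\gamma$. If the sign condition holds for every odd $j$, the second condition is automatic.*

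The proof follows the perturbation strategy of [BMMN13]. The fully alternating case needs only one pair whose König value exceeds $\gamma$. Theorem 6.1 allows arbitrary signs and zeros among the initial coefficients.

*Proof.* Put $S=\sum_j j|c_j|$ and $\beta=|\rho'(i)|/S$, so that $\beta>\gamma$. The number $\rho'(i)$ is real. Let the sign condition hold for $j\ge j_0$. Choose $\eta>0$ so small that $\alpha:=\beta(1-2\eta)$ satisfies $\alpha-\eta>\gamma$.

We have $K_{f,g}(i)/i=\langle Rf,g\rangle$. Take $L=\pm K_{f_r,g_r}$ with $r$ large and a suitable sign. By Theorem 6.1, $L$ has a polynomial truncation $L_0$, supported in odd degrees at least $j_0$, such that

$$\|L-L_0\|_1\le\eta,\qquad \rho'(i)\,\frac{L_0(i)}i\ge\beta S(1-\eta).$$

For small $\varepsilon>0$, define

$$\rho_\varepsilon(t)=\rho\big(t+\varepsilon(\alpha t-L_0(t))\big).$$

The radius of convergence of $\rho$ exceeds $1$, so in the norm $\|\cdot\|_1$,

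$$\rho_\varepsilon=\rho+\varepsilon\big(\alpha t\rho'-\rho'L_0\big)+O(\varepsilon^2).$$

The series $t\rho'$ has the same signs and support as $\rho$. The series $\rho'L_0$ is supported in odd degrees $j\ge j_0$, where $c_j$ is nonzero and has sign $i^{\,j-1}$. Dominated convergence therefore gives

$$\|\rho_\varepsilon\|_1=\|\rho\|_1+\varepsilon\Big(\alpha S-\rho'(i)\frac{L_0(i)}i\Big)+o(\varepsilon).$$

The bracket is at most $-\beta S\eta$. Hence $\|\rho_\varepsilon\|_1<1$ for small $\varepsilon>0$. By (R2), the series

$$K\circ\rho_\varepsilon=\gamma(1+\varepsilon\alpha)t-\gamma\varepsilon L_0$$

is realizable. Mix it with $L$ in the proportion $1:\gamma\varepsilon$. Then (R1) and (R3) give

$$\frac1{K_G}\ge\frac{\gamma(1+\varepsilon\alpha)-\gamma\varepsilon\eta}{1+\gamma\varepsilon}>\gamma,$$

where the last step uses $\alpha-\eta>\gamma$.

Finally, if all the signs alternate, then $\rho'(i)=S$. The second condition then follows from $\gamma\le1/K_G<1$. ∎

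Taking $K(t)=\frac2\pi\arcsin t$ recovers the failure of Krivine's conjecture. More generally, no choice of partitions, mixture or dimension makes an alternating scheme of this kind attain $K_G$.

# Part II. The Upper Bound

## 8 A Deficit in Every Dimension

Let $f$ be an odd function on $\mathbb R^d$ with $|f|=1$. For standard Gaussian vectors $X,Y$ with coordinatewise correlation $t\in[0,1]$, the Hermite expansion gives

$$\mathbb E\big[f(X)\overline{f(Y)}\big]\le t. \tag{10}$$

If $f$ is real, Borell's theorem [Bor85] for sets of Gaussian measure $\frac12$ gives the stronger bound

$$\mathbb E[f(X)f(Y)]\le1-\frac2\pi\arccos t. \tag{11}$$

**Proposition 8.1.** *Let $f,g$ be unimodular functions on $\mathbb R^d$, with $f$ odd, and let $\operatorname{Re}\langle Rf,g\rangle=1-\delta$. Then $\delta\ge1/(30d)$. If $f$ is real, then $\delta\ge1/(25\sqrt d)$.*

*Proof.* Multiplying $\mathcal F\psi(y)$ by $e^{i\langle a,y\rangle}$ corresponds to translating $\psi$ by $2a$. Apply this to $\psi=fu$, and use (1) and Plancherel's theorem. For every $a\in\mathbb R^d$, we obtain

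$$\mathbb E\big[|Tf(X)|^2e^{i\langle a,X\rangle}\big]=e^{-|a|^2/2}\,\mathbb E\big[f(X-a)\overline{f(X+a)}\big]. \tag{12}$$

Set $\tau=d^{-1/2}$, $\omega(x)=e^{-\tau|x|^2/2}$ and $Z=\mathbb E\,\omega=(1+\tau)^{-d/2}$. Averaging (12) over $a\sim N(0,\tau I)$ gives

$$\mathbb E\big[|Tf|^2\omega\big]=Z\,\Sigma,\qquad \Sigma:=\mathbb E\big[f(X-V)\overline{f(X+V)}\big],$$

where $V\sim N(0,\frac\tau{1+\tau}I)$ is independent of $X$.

The vectors $X\pm V$ have equal variances and coordinatewise correlation $t=1/(1+2\tau)$. After a dilation of $f$, the bound (10) applies to $\Sigma$, and so does (11) when $f$ is real. Note that $1-t\ge2\tau/3$.

Since $|g|=1$ and $|Tf|=|Rf|$, we have the pointwise bound

$$1-|Tf|^2\le2(1-|Rf|)\le2|Rf-g|.$$

Also $\|Rf-g\|^2=2\delta$. By the Cauchy–Schwarz inequality,

$$Z(1-\Sigma)=\mathbb E\big[(1-|Tf|^2)\,\omega\big]\le2\sqrt{2\delta}\,\|\omega\|.$$

Furthermore,

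$$\frac{\|\omega\|^2}{Z^2}=\Big(1+\frac{\tau^2}{1+2\tau}\Big)^{d/2}\le\sqrt e.$$

Therefore

$$\delta\ge\frac{(1-\Sigma)^2}{8\sqrt e}.$$

In general, (10) gives $(1-\Sigma)^2\ge4\tau^2/9$. Hence $\delta\ge1/(18\sqrt e\,d)\ge1/(30d)$.

For real $f$, we use (11) and the inequality $(\arccos t)^2\ge2(1-t)$. They give $(1-\Sigma)^2\ge16\tau/(3\pi^2)$. Hence $\delta\ge2\tau/(3\pi^2\sqrt e)\ge\tau/25$. ∎

*Proof of the upper bounds in Theorems 1.1 and 1.2.* In the real case, combine Lemma 3.1 with Proposition 8.1 for $d=n$. In the complex case, equivariant functions are odd, so Proposition 8.1 applies with $d=2n$. ∎

The deficits $1-\kappa_n$ and $1-\kappa_n^{\mathbb C}$ thus decay polynomially. Their exact exponents remain open.

**Statement on AI use.** This paper was written by an AI system. No proof in it relies on a computer calculation.
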